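\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=1.5in, bottom=1.5in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[A Duality Proof of the Polynomial Wiener-Wintner Theorem]{A Duality Proof of the Polynomial Wiener-Wintner Theorem for Infinite Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that if $T$ preserves the $\sigma$-finite measure $\mu$ and $f \in L^p(\mu)$, $1 \leq p < \infty$, then outside a single null set the averages
\[ \frac{1}{N} \sum_{n \leq N} e^{2\pi i P(n)} f(T^n \omega) \]
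converge for every real polynomial $P$. The proof applies the Hahn-Banach theorem to the oscillation of the averages. Beyond textbook analysis, it uses only Birkhoff's theorem and Weyl's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Wiener and Wintner \cite{WW} found that the averages in Birkhoff's theorem \cite{BI} can be twisted by uncountably many characters at the cost of one null set. To state their result, call $(X,\mu,T)$ a \emph{$\sigma$-finite measure-preserving system} if $\mu$ is a $\sigma$-finite measure on $X$ and $T : X \to X$ is a measurable map with $\mu \circ T^{-1} = \mu$. Call it a \emph{probability system} if also $\mu(X) = 1$. We do not assume that $T$ is ergodic or invertible.

\begin{theorem}[Wiener-Wintner]\label{t:WW}
If $(X,\mu,T)$ is a probability system and $f \in L^1(X)$, then almost every $\omega \in X$ has the property that
\[ \frac{1}{N} \sum_{n \leq N} e^{2\pi i n \theta} f(T^n \omega) \]
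converges for every $\theta \in \mathbb{R}$.
\end{theorem}

Lesigne \cite{L1,L2} replaced $n\theta$ by an arbitrary real polynomial, using disjointness and the theory of quasi-discrete spectrum, and Frantzikinakis \cite{F} made this result uniform for totally ergodic systems. Host and Kra \cite{HK} extended convergence to nilsequence weights by means of their structure theorem, and Eisner and Zorin-Kranich \cite{EZK} covered non-ergodic systems.

In infinite measure, linear phases are treated in \cite{A,CCL}. Krause \cite{K} obtained the $\sigma$-finite theorem for polynomials which are linear or vanish to degree two at the origin, as a consequence of variational estimates resting on the variational Carleson theorem and the circle method. Becker, Jamneshan and Thiele \cite{BJT} have since proved variational estimates for flows with general polynomial phases; they note that their approach does not transfer to non-linear phases on $\mathbb{Z}$.

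The purpose of this note is to give a simple proof of the following statement, which contains the main theorem of \cite{K} and places no restriction on the polynomial.

\begin{theorem}\label{t:main}
Suppose that $(X,\mu,T)$ is a $\sigma$-finite measure-preserving system, $1 \leq p < \infty$, and $f \in L^p(X)$. There is a co-null set $X_f \subset X$ such that
\[ \frac{1}{N} \sum_{n \leq N} e^{2\pi i P(n)} f(T^n \omega) \]
converges as $N \to \infty$ for every $\omega \in X_f$ and every $P \in \mathbb{R}[\cdot]$.
\end{theorem}

Our contribution is the proof: the statement could also be deduced from \cite{EZK} and Lemma \ref{l:reduce} below. We use no earlier Wiener-Wintner theorem, and no characteristic factors, ergodic decomposition, joinings or induction on the degree. Besides textbook measure theory and functional analysis, we need just two special cases of Theorem \ref{t:main}: the case $P = 0$, which is Birkhoff's theorem, and the case where $X$ is a point, which is Weyl's. In return the argument is purely qualitative, and does not recover the variational estimates of \cite{K}.

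\subsection{Proof Overview}
A countable union of null sets is null, so we may fix $d \geq 1$ and consider only the set $\mathcal{P}$ of real polynomials of degree at most $d$. For a complex sequence $a = (a_n)_{n \geq 1}$, put
\[ A_N^P a := \frac{1}{N} \sum_{n \leq N} e(P(n)) a_n, \qquad \Osc(a) := \sup_{P \in \mathcal{P}} \, \limsup_{M,N \to \infty} |A_M^P a - A_N^P a|, \]
where $e(t) := e^{2\pi i t}$. Then $\Osc$ is a seminorm with values in $[0,\infty]$, and $\Osc(a) = 0$ exactly when $A_N^P a$ converges for every $P \in \mathcal{P}$. For a function $u : X \to \mathbb{C}$, write
\[ \Osc u(\omega) := \Osc\big( (u(T^n\omega))_{n \geq 1} \big), \qquad u^*(\omega) := \limsup_{N \to \infty} \frac{1}{N} \sum_{n \leq N} |u(T^n \omega)|. \]
Our goal is to show that $\Osc f = 0$ almost everywhere.

Birkhoff's theorem states that, in any $\sigma$-finite measure-preserving system, the averages $\frac{1}{N}\sum_{n \leq N} u \circ T^n$ converge almost everywhere for $u \in L^1(X)$; see \cite[\S 1.2]{KR}. Applying it to $|u|$ and using Fatou's lemma gives the second of the two bounds
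\begin{equation}\label{e:birk}
\Osc u \leq 2u^*, \qquad \int u^* \, d\mu \leq \|u\|_{1};
\end{equation}
the first is the triangle inequality. We begin with two standard reductions.

\begin{lemma}\label{l:reduce}
Assume that $\Osc f = 0$ almost everywhere for every integrable function $f$ on every invertible probability system. Then the same is true for every $f \in L^p(X)$, $1 \leq p < \infty$, on every $\sigma$-finite measure-preserving system.
\end{lemma}

\begin{proof}
First let $(X,\mu,T)$ be any probability system and $f \in L^1(X)$. The process $(f \circ T^n)_{n \geq 1}$ is stationary. By Kolmogorov's extension theorem, its law is the image, under $\pi(z) := (z_n)_{n \geq 1}$, of a shift-invariant Borel probability measure $\nu$ on $\mathbb{C}^{\mathbb{Z}}$. The assumption, applied to the shift and the function $z \mapsto z_0$, gives a set $Z$ with $\nu(Z) = 1$ on which $\Osc(\pi(z)) = 0$. By inner regularity we may take $Z$ to be $\sigma$-compact, so that $\pi(Z)$ is Borel. Then $(f(T^n\omega))_{n \geq 1}$ lies in $\pi(Z)$ for almost every $\omega$, and $\Osc f(\omega) = 0$ for these $\omega$.

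Now let $\mu$ be $\sigma$-finite and $f \in L^p(X)$. H\"older's inequality gives $(f^*)^p \leq (|f|^p)^*$, so $f^* \in L^p(X)$ by \eqref{e:birk}; also $f^* \circ T = f^*$. Hence the sets
\[ X_k := \{ f^* > 1/k \}, \qquad k \geq 1, \]
have finite measure and satisfy $T^{-1} X_k = X_k$, and $f$ is integrable on each of them. After normalizing the measure, the previous paragraph shows that $\Osc f = 0$ almost everywhere on each non-null $X_k$. Outside $\bigcup_k X_k$ we have $\Osc f \leq 2 f^* = 0$.
\end{proof}

On an invertible probability system, we regard $\rho(u) = \int \Osc u \, d\mu$ as a seminorm on $L^1(X)$. By the Hahn-Banach theorem, $\rho$ vanishes if every functional dominated by $\rho$ vanishes. Such a functional is integration against a bounded function $g$. Since $\mathcal{P}$ is translation invariant, one computation shows that almost every sequence $(g(T^n\omega))_{n \geq 1}$ is a superposition of polynomial phases. Weyl's theorem then gives $\rho(\overline{g}) = 0$, and therefore
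\[ \int |g|^2 \, d\mu \leq \rho(\overline{g}) = 0. \]

Several of these ideas have earlier sources. The use of the Hahn-Banach theorem to produce structured functions is familiar from Gowers \cite{G} and Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}, and it appears in pointwise ergodic theory in the work of Krause, Mirek and Tao \cite{KMT}. The closing step, in which a function is found to be orthogonal to itself, follows the pattern of F.~Riesz's proof of the mean ergodic theorem. Our test for recognizing a superposition is the easy, compact case of the Bochner-Schoenberg-Eberlein criterion for Fourier-Stieltjes transforms \cite{E}. We have not seen the duality applied to the oscillation seminorm in this way before.

\medskip

Two sections follow:

\S \ref{s:super} treats superpositions of polynomial phases, and involves no dynamics;

\S \ref{s:poly} carries out the duality argument, which proves Theorem \ref{t:main}.

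\subsection{Notation}
We write $\mathbb{T} := \mathbb{R}/\mathbb{Z}$, and sums over $n \leq N$ start at $n = 1$. Functions in $L^p$ are represented by everywhere finite measurable functions. A property holds almost everywhere if it holds outside a measurable null set; we never need $\Osc u$ to be measurable. The symbol $O_{c,v}(1)$ stands for a quantity bounded in terms of $c$ and $v$ alone.

\section{Superpositions of Polynomial Phases}\label{s:super}

The following quantity is the only measure of structure that we use.

\begin{definition}
For $c = (c_1,\dots,c_J) \in \mathbb{C}^J$, let
\[ \|c\|_{\mathcal{P}} := \sup_{P \in \mathcal{P}} \Big| \sum_{j \leq J} c_j e(P(j)) \Big|. \]
\end{definition}

We recall Weyl's theorem \cite{W} in the form we need: for every real polynomial $Q$, the averages $\frac{1}{N} \sum_{n \leq N} e(Q(n))$ converge. (They tend to zero if some non-constant coefficient is irrational, and otherwise $e(Q(n))$ is periodic.)

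\begin{proposition}\label{p:super}
Let $b = (b_n)_{n \geq 1}$ be a complex sequence such that
\begin{equation}\label{e:dual}
\Big| \sum_{j \leq J} c_j b_j \Big| \leq 2 \|c\|_{\mathcal{P}} \qquad \text{for all } J \geq 1 \text{ and } c \in \mathbb{C}^J.
\end{equation}
Then $\Osc(\overline{b}) = 0$.
\end{proposition}

\begin{proof}
Define continuous functions on the compact space $\mathbb{T}^{d+1}$ by
\[ w_n(\theta) := e(\theta_0 + \theta_1 n + \dots + \theta_d n^d), \]
so that $\|c\|_{\mathcal{P}}$ is the supremum norm of $\sum_j c_j w_j$. By \eqref{e:dual}, the map $\sum_j c_j w_j \mapsto \sum_j c_j b_j$ is a well-defined bounded functional on a subspace of $C(\mathbb{T}^{d+1})$. The Hahn-Banach and Riesz representation theorems provide a finite complex measure $\sigma$ with $b_n = \int w_n \, d\sigma$ for all $n \geq 1$. So for any $P \in \mathcal{P}$,
\[ A_N^P \overline{b} = \int_{\mathbb{T}^{d+1}} \frac{1}{N} \sum_{n \leq N} e(P(n)) \overline{w_n(\theta)} \ d\overline{\sigma}(\theta). \]
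The integrand is bounded by $1$, and by Weyl's theorem it converges for every $\theta$. Dominated convergence finishes the proof.
\end{proof}

\section{Polynomial Wiener-Wintner}\label{s:poly}

In this section $(X,\mu,T)$ is an invertible probability system. By Lemma \ref{l:reduce}, Theorem \ref{t:main} is a consequence of the next proposition.

\begin{proposition}\label{p:final}
If $f \in L^1(X)$, then $\Osc f = 0$ almost everywhere.
\end{proposition}

\subsection{Preliminaries}
For $u \in L^1(X)$, consider the upper integral
\[ \rho(u) := \inf \Big\{ \int h \, d\mu \ : \ h \text{ is measurable and } h \geq \Osc u \text{ almost everywhere} \Big\}. \]
Changing $u$ on a null set $E$ changes $\Osc u$ only on the null set $\bigcup_{n \geq 1} T^{-n}E$. Thus $\rho$ is a well-defined seminorm on $L^1(X)$, and $\rho(u) \leq 2\|u\|_1$ by \eqref{e:birk}. Moreover, $\rho(u) = 0$ if and only if $\Osc u = 0$ almost everywhere, because the infimum is attained by the pointwise infimum of a minimizing sequence.

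We will evaluate $\rho$ on one family of test functions.

\begin{lemma}\label{l:test}
If $v$ is bounded and measurable, and $c \in \mathbb{C}^J$, then
\[ \rho\Big( \sum_{j \leq J} c_j \, v \circ T^{-j} \Big) \leq 2 \|c\|_{\mathcal{P}} \|v\|_1. \]
\end{lemma}

\begin{proof}
Let $u := \sum_j c_j \, v \circ T^{-j}$ and $P \in \mathcal{P}$. Substituting $m = n - j$ in the $j$th term,
\[ \sum_{n \leq N} e(P(n)) u(T^n\omega) = \sum_{m \leq N} v(T^m \omega) \sum_{j \leq J} c_j e(P(m+j)) + O_{c,v}(1). \]
Since $P(m + \cdot) \in \mathcal{P}$, the inner sum has modulus at most $\|c\|_{\mathcal{P}}$. Dividing by $N$ gives $\Osc u \leq 2 \|c\|_{\mathcal{P}} \, v^*$, and the claim follows from \eqref{e:birk}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:final}]
By the Hahn-Banach theorem, some linear functional on $L^1(X)$ is dominated in modulus by $\rho$ and takes the value $\rho(f)$ at $f$. It is bounded, since $\rho \leq 2 \|\cdot\|_1$. So there is a bounded measurable $g$ with
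\begin{equation}\label{e:HB}
\int f g \, d\mu = \rho(f), \qquad \Big| \int u g \, d\mu \Big| \leq \rho(u) \quad \text{for all } u \in L^1(X).
\end{equation}
Take $u = \sum_j c_j \, v \circ T^{-j}$. By the invariance of $\mu$ and Lemma \ref{l:test},
\[ \Big| \int v \cdot \sum_{j \leq J} c_j \, g \circ T^j \, d\mu \Big| = \Big| \int u g \, d\mu \Big| \leq 2 \|c\|_{\mathcal{P}} \|v\|_1. \]
This holds for every bounded $v$, so for each $c \in \mathbb{C}^J$ and almost every $\omega$,
\begin{equation}\label{e:orbit}
\Big| \sum_{j \leq J} c_j \, g(T^j \omega) \Big| \leq 2 \|c\|_{\mathcal{P}}.
\end{equation}
Outside one null set, \eqref{e:orbit} holds for all $J$ and all $c \in (\mathbb{Q} + i\mathbb{Q})^J$, and hence by continuity for all $c \in \mathbb{C}^J$. Proposition \ref{p:super}, with $b_n = g(T^n\omega)$, now shows that $\Osc \overline{g} = 0$ almost everywhere.

Finally, $\overline{g} \in L^1(X)$ because $\mu$ is finite, so we may take $u = \overline{g}$ in \eqref{e:HB}:
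\[ \int |g|^2 \, d\mu \leq \rho(\overline{g}) = 0. \]
Thus $g = 0$ almost everywhere, and $\rho(f) = \int fg \, d\mu = 0$.
\end{proof}

Theorem \ref{t:main} is now proved. We close by recording how little was asked of the weights.

\begin{remark}
Let $S$ be a continuous self-map of a compact metric space $Y$, and let $F \in C(Y)$ be such that
\[ \frac{1}{N} \sum_{n \leq N} F(S^n y) \overline{F(S^n y')} \]
converges for all $y,y' \in Y$. Then Theorem \ref{t:main} holds with the weights $F(S^n y)$, $y \in Y$, in place of $e(P(n))$.

Indeed, normalize $|F| \leq 1$, and take the suprema defining $\Osc$ and $\|c\|_{\mathcal{P}}$ over $y \in Y$. In Proposition \ref{p:super}, use $w_n := F \circ S^n \in C(Y)$, with the hypothesis above replacing Weyl's theorem. In Lemma \ref{l:test}, use $F(S^{m+j}y) = F(S^j(S^m y))$. The rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{99}

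\bibitem{A} I. Assani, \emph{Wiener Wintner Ergodic Theorems}, World Scientific, 2003.

\bibitem{BJT} L. Becker, A. Jamneshan and C. Thiele, \emph{Quantitative polynomial Wiener-Wintner theorems}, arXiv:2601.03999.

\bibitem{BI} G. D. Birkhoff, \emph{Proof of the ergodic theorem}, Proc. Natl. Acad. Sci. USA \textbf{17} (1931), 656--660.

\bibitem{CCL} V. Chilin, D. \c{C}\"omez and S. Litvinov, \emph{Individual ergodic theorems for infinite measure}, arXiv:1907.04678.

\bibitem{E} W. F. Eberlein, \emph{Characterizations of Fourier-Stieltjes transforms}, Duke Math. J. \textbf{22} (1955), 465--468.

\bibitem{EZK} T. Eisner and P. Zorin-Kranich, \emph{Uniformity in the Wiener-Wintner theorem for nilsequences}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 3497--3516.

\bibitem{F} N. Frantzikinakis, \emph{Uniformity in the polynomial Wiener-Wintner theorem}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1061--1071.

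\bibitem{G} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn-Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{HK} B. Host and B. Kra, \emph{Uniformity seminorms on $\ell^\infty$ and applications}, J. Anal. Math. \textbf{108} (2009), 219--276.

\bibitem{K} B. Krause, \emph{A hard-analytic proof of ``most'' polynomial Wiener-Wintner theorems for infinite measure spaces}, arXiv:2511.02786.

\bibitem{KMT} B. Krause, M. Mirek and T. Tao, \emph{Pointwise ergodic theorems for non-conventional bilinear polynomial averages}, Ann. of Math. \textbf{195} (2022), 997--1109.

\bibitem{KR} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.

\bibitem{L1} E. Lesigne, \emph{Un th\'eor\`eme de disjonction de syst\`emes dynamiques et une g\'en\'eralisation du th\'eor\`eme ergodique de Wiener-Wintner}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 513--521.

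\bibitem{L2} E. Lesigne, \emph{Spectre quasi-discret et th\'eor\`eme ergodique de Wiener-Wintner pour les polyn\^omes}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 767--784.

\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE Symposium on Foundations of Computer Science (2008), 76--85.

\bibitem{W} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\bibitem{WW} N. Wiener and A. Wintner, \emph{Harmonic analysis and ergodic theory}, Amer. J. Math. \textbf{63} (1941), 415--426.

\end{thebibliography}

\end{document}
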